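\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb,bbm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{abcthm}{Theorem}
\renewcommand{\theabcthm}{\Alph{abcthm}}
\theoremstyle{definition}
\newtheorem*{exam*}{Example}

\newcommand{\tl}{\mathrm{TL}}
\newcommand{\triv}{\mathbbm{1}}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\sT}{\mathsf T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[The structure of the Fineberg modules]{The structure of the Fineberg modules of Temperley-Lieb algebras}
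\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fineberg module is the top homology of the complex of planar injective words over the Temperley-Lieb algebra $\tl_n(a)$. Boyd and Hepworth showed that its rank is the $n$-th Fine number, and decomposed it in the semisimple case over $\mathbb C$. We determine it over every commutative ring, as an explicit direct sum indexed by the compositions of $n$ into $2$s and $3$s. It is an $n$-th syzygy of the trivial module, and is projective exactly when $n$ is odd or $a$ is a unit. Over every field, and for every parameter, we find its decomposition into indecomposables. The multiplicities of the projective summands are given explicitly. There are at most three other summands, and there is more than one only when $a=0$ and $n/2$ lies at or just above a power of the characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
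\tableofcontents

\section{Introduction}

When the homology of a complex is concentrated in one degree, that homology is often a representation of interest in its own right. For the complex of injective words it is a representation of the symmetric group whose dimension counts derangements, and Reiner and Webb~\cite{RW} decomposed it in characteristic zero. Boyd and Hepworth constructed a Temperley-Lieb version of the complex in~\cite{BHStab}, and proved the corresponding results in~\cite{BHComb}.

These results come from Euler characteristics, so they determine the top homology only when it is semisimple. The homology of the Temperley-Lieb algebras, for which the complex was built, is interesting only in the non-semisimple case. In this paper we determine the top homology with no hypothesis on the ground ring or the parameter beyond the one needed to define the complex.

\subsection{Planar injective words and the Fineberg module}

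Throughout, $R$ is a commutative ring, $v\in R^\times$, $a=v+v^{-1}$ and $n\geq1$. We write $\tl(n,w)$ for the free $R$-module on the planar diagrams with $n$ dots on the left and $w$ on the right. Diagrams are multiplied by pasting, and a closed loop counts as a factor $a$. Thus $\tl_n=\tl_n(a)=\tl(n,n)$ is the Temperley-Lieb algebra, and $\tl(n,w)$ is a left module over it. The \emph{cell module} $S(n,m)$ is the quotient of $\tl(n,m)$ by the diagrams with fewer than $m$ through strands, and $\triv=S(n,n)$ is the trivial module.

The \emph{complex of planar injective words} $W(n)$ has $\tl_n\otimes_{\tl_{n-i-1}}\triv$ in degree $i$, for $-1\leq i\leq n-1$. By~\cite[Theorem~E]{BHStab} its only homology is the \emph{Fineberg module}
\[
\F_n=\F_n(a)=H_{n-1}(W(n)).
\]
Theorems A and B of~\cite{BHComb} show that $\F_n$ has rank the Fine number $F_n$, and give its class in the Grothendieck group when $R$ is Noetherian. Let $\sigma(n,m)$ be the number of standard Young tableaux with columns of lengths $\frac{n+m}2$ and $\frac{n-m}2$ whose second column has odd top entry. (An empty column is given top entry $n+1$.) Theorem C of~\cite{BHComb} says that if $R=\mathbb C$ and $v^{2i}\neq1$ for $2\leq i\leq n$, then $\F_n\cong\bigoplus_mS(n,m)^{\oplus\sigma(n,m)}$. For general parameters, the only descriptions of $\F_n$ we know of are those for $n\leq4$ in~\cite[Examples 4.11--4.13]{BHStab}.

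\subsection{Results}

Let $c$ be a sequence with $i$ entries equal to $2$ and $j$ entries equal to $3$, and put $w(c)=2i+j$. Reading $c$ in order, divide the dots $1,\dots,w(c)$ into consecutive blocks: a \emph{pair} for each $2$, and a single dot for each $3$. To \emph{close} a pair is to join its dots by an arc, which defines a map $\tl(n,w(c))\to\tl(n,w(c)-2)$. Let
\[
M_n(c)\subseteq\tl(n,w(c))
\]
be the intersection of the kernels of these $i$ maps.

\begin{abcthm}\label{thm-A}
Over any commutative ring there is an isomorphism of $\tl_n$-modules
\[
\F_n\cong\bigoplus_cM_n(c),
\]
where $c$ runs over the compositions of $n$ with all parts equal to $2$ or $3$.
\end{abcthm}

The isomorphism is given by the formula~\eqref{eq-Phi}. For example $\F_6\cong M_6(2,2,2)\oplus\tl(6,2)$, which lifts the equation $F_6=57=43+14$. The theorem also shows that up to isomorphism $\F_n$ depends only on $a$, and not on $v$.

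\begin{abcthm}\label{thm-B}
Let $R$ be any commutative ring.
\begin{enumerate}
\item There is an exact sequence $0\to\F_n\to D_{n-1}\to\cdots\to D_0\to\triv\to0$ in which the $D_i$ are finitely generated projective $\tl_n$-modules.
\item $\F_n$ is projective if and only if $n$ is odd or $a$ is a unit.
\item If $n$ is odd or $a$ is a unit, then $\F_n$ has a filtration with quotients $S(n,m)\otimes_RL_m$, where $L_m$ is a projective $R$-module of rank $\sigma(n,m)$.
\end{enumerate}
\end{abcthm}

Now let $R$ be a field of characteristic $p\geq0$. The indecomposable projective $\tl_n$-modules $P(n,m)$ are indexed by the $m\equiv n\pmod 2$ with $0\leq m\leq n$, where $m=0$ is omitted if $a=0$. Define $\chi_m\in\Z[X]$ by
\[
\chi_{-1}=0,\qquad\chi_0=1,\qquad X\chi_m=\chi_{m+1}+\chi_{m-1},
\]
and let $\ell$ be the least positive integer with $\chi_{\ell-1}(a)=0$. Expand
\[
m+1=m_0+m_1\ell+m_2\ell p+m_3\ell p^2+\cdots,\qquad 0\leq m_0<\ell,\quad 0\leq m_i<p\ \ (i\geq1).
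\]
(If $p=0$, only the first two terms occur and $m_1$ is unbounded. If there is no such $\ell$, only the first term occurs and $m_0$ is unbounded.) Put $\tau_m=\sum_j\chi_{j-1}$, where $j$ runs over the distinct integers obtained from this expansion by keeping its last non-zero term and giving the others arbitrary signs. As $\tau_m$ is monic of degree $m$, there are unique integers $\pi(n,m)$ with
\begin{equation}\label{eq-pi}
\sum_m\sigma(n,m)\chi_m=\sum_m\pi(n,m)\tau_m.
\end{equation}
Finally, for $1\leq j\leq k$, write $j=\sum_ij_ip^i$ in base $p$ and let $\nu(k,j)$ be the coefficient of $z^{k-j}$ in
\begin{equation}\label{eq-nu}
\frac1{1+z}\prod_{i\,:\,j_i\neq0}\frac{1+z^{2(p-j_i)p^i-1}}{1-z^{2p^{i+1}-2}}.
\end{equation}
When $p=0$ the product is omitted, so that $\nu(k,j)=(-1)^{k-j}$. We write $\Omega^n(\triv)$ for the $n$-th syzygy in the minimal projective resolution of $\triv$.

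\begin{abcthm}\label{thm-C}
Let $R$ be a field.
\begin{enumerate}
\item If $n$ is odd or $a\neq0$, then $\F_n\cong\bigoplus_mP(n,m)^{\oplus\pi(n,m)}$.
\item If $n=2k$ and $a=0$, then $\Omega^n(\triv)$ is non-zero and has no non-zero projective summand, and
\[
\F_n\cong\Omega^n(\triv)\oplus\bigoplus_{j=1}^kP(n,2j)^{\oplus(\pi(n,2j)-\nu(k,j))}.
\]
\end{enumerate}
\end{abcthm}

Under the hypotheses of~\cite[Theorem C]{BHComb} we have $\tau_m=\chi_m$ for $m\leq n$, so $\pi=\sigma$ and we recover that result. In general it remains to decompose $\Omega^n(\triv)$. Since $\tl_n(0)$ need not be self-injective, there is no formal reason for this module to be indecomposable, and sometimes it is not.

\begin{abcthm}\label{thm-D}
Let $R$ be a field of characteristic $p\geq 0$, let $a=0$ and let $n=2k$.
\begin{enumerate}
\item If $p=0$ or $k<p$, then $\Omega^n(\triv)\cong\triv$.
\item If $k=p^r$ with $r\geq1$, then $\Omega^n(\triv)$ has exactly three indecomposable summands, one of which is $\triv$.
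\item If $p^r<k\leq p^r+p-2$ with $r\geq1$, then $\Omega^n(\triv)$ has exactly two indecomposable summands.
\item In all other cases $\Omega^n(\triv)$ is indecomposable.
\end{enumerate}
\end{abcthm}

The summands in cases (2) and (3) are constructed in~\eqref{eq-split}.

\begin{exam*}
Take $n=6$ and $a=0$. The left side of~\eqref{eq-pi} is $\chi_6+2\chi_4+4\chi_2+2\chi_0$, and $P(6,2)$ and $P(6,4)$ both have dimension $14$. We obtain
\[
\F_6\cong
\begin{cases}
\triv\oplus P(6,4)^{\oplus2}\oplus P(6,2)^{\oplus2}&p\neq2,3,\\
\Omega^6(\triv)\oplus P(6,4)\oplus P(6,2)^{\oplus2}&p=3,\\
\Omega^6(\triv)\oplus P(6,4)^{\oplus2}\oplus P(6,2)&p=2.
\end{cases}
\]
In the last two cases $\Omega^6(\triv)$ has dimension $15$. It has three indecomposable summands for $p=3$, and is indecomposable for $p=2$.
\end{exam*}

\subsection{Related work}

Sroka~\cite{Sroka} computed the homology of $\tl_n$ for odd $n$, and Boyd, Boyde, Randal-Williams and Sroka~\cite{BBRS} gave a small model for it when $n$ is even. They use complexes other than $W(n)$. Sroka's complex is one ingredient of Theorem~\ref{thm-B}(1), and splitting off an arc by means of a neighbouring strand, as we do in Lemma~\ref{lem-Y}, is a device from~\cite{BHStab,Sroka}. The polynomials $\tau_m$ are known tilting characters~\cite{Donkin,STWZ}. Over $\mathbb C$, Theorem~\ref{thm-D}(1) can also be read off from the known structure of the projective $\tl_n(0)$-modules~\cite{RSA,LS}.

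The proof of Theorem~\ref{thm-A} treats the top differential as a twisted derivation, and amounts to finding free generators for its constants in a tensor algebra. Constants of twisted derivations are studied in~\cite{FG}, for example. For $a=0$ we use a form of the free fermion realisation of $\tl_n(0)$ from mathematical physics~\cite{GRS}. Related uses of exterior algebras to encode forests and noncrossing partitions appear in~\cite{CJSSS,KR}. We prove the version that we need, as it must hold in every characteristic.

\subsection{Outline}

Sections~\ref{sec-paths} and~\ref{sec-cat} collect what we need about lattice paths and diagrams. Theorem~\ref{thm-A} is proved in Section~\ref{sec-A}. Section~\ref{sec-proj} proves Theorem~\ref{thm-C}(1) and all of Theorem~\ref{thm-B} except the failure of projectivity. Section~\ref{sec-tilt} gives background on tilting modules, and Section~\ref{sec-zero} uses it to complete Theorems~\ref{thm-B} and~\ref{thm-C}. Theorem~\ref{thm-D} is proved in Section~\ref{sec-D}.

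\section{Dyck paths, tableaux and Fine numbers}\label{sec-paths}

By a \emph{path} we mean a sequence of up and down steps that starts at height $0$ and never goes below it. The recursion for the $\chi_m$ shows that the coefficient of $\chi_m$ in $\chi_hX^{n-h}$ counts the paths of length $n$ that begin with at least $h$ up steps and end at height $m$. Let $\rho\colon\Z[X]\to\Z$ take the coefficient of $\chi_0$. Then $\rho(X^{h})$ counts Dyck paths of length $h$, so $\tl(h,w)$ has rank $\rho(X^{h+w})$. Put
\[
f_n=\sum_{h=0}^n(-1)^h\chi_hX^{n-h}.
\]
For a sequence $c$ with $i$ entries $2$ and $j$ entries $3$, put $g_c=(X^2-1)^iX^j$.

\begin{prop}\label{prop-f}
We have $F_n=\rho(X^nf_n)$ and
\[
f_n=\sum_m\sigma(n,m)\chi_m=\sum_cg_c,
\]
where $c$ runs over the compositions of $n$ into $2$s and $3$s.
\end{prop}

\begin{proof}
As in~\cite{BHComb}, the alternating sum over $h$ counts the paths whose initial run of up steps has even length. The number of such Dyck paths of length $2n$ is $F_n$ by definition. A path of length $n$ corresponds to the tableau whose first column lists the positions of its up steps, and the initial run is even exactly when the second column has odd top entry. This gives the first two equalities. For the last, $\sum_h\chi_h(-z)^h=(1+Xz+z^2)^{-1}$, and so
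\[
\sum_{n\geq0}f_nz^n=\frac1{(1-Xz)(1+Xz+z^2)}=\frac1{1-(X^2-1)z^2-Xz^3}.\qedhere
\]
\end{proof}

\section{The Temperley-Lieb category}\label{sec-cat}

The Temperley-Lieb category has objects $\ul0,\ul1,\ul2,\dots$, and the morphisms $\ul h\to\ul w$ are the elements of $\tl(h,w)$. Products of diagrams are read from left to right, and $x\otimes y$ is obtained by stacking $y$ above $x$. The category is monoidally generated by the arcs $\eta\in\tl(0,2)$ and $\varepsilon\in\tl(2,0)$, subject to
\begin{equation}\label{eq-zigzag}
\eta\varepsilon=a,\qquad(\eta\otimes\id)(\id\otimes\varepsilon)=\id=(\id\otimes\eta)(\varepsilon\otimes\id).
\end{equation}
The generator $U_i$ of $\tl_n$ is $\varepsilon\eta$ placed on strands $i$ and $i+1$.

Let $\K$ be the category obtained by adjoining finite direct sums and images of idempotents. Write $\tl(h,Y)$ for the morphisms $\ul h\to Y$ in $\K$. \emph{Bending} an outermost strand gives $R$-linear isomorphisms
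\[
\tl(h,\ul1\otimes Y)\cong\tl(h+1,Y)\cong\tl(h,Y\otimes\ul1),
\]
natural in $Y$. We write $X$ for the class of $\ul1$ in the split Grothendieck ring of $\K$.

Suppose that $w\geq1$ or that $a$ is a unit. By~\eqref{eq-zigzag}, the maps $\id\otimes\varepsilon$ and $\varepsilon\otimes\id$ from $\ul{w+2}$ to $\ul w$ are split epimorphisms. If $Y$ is a summand of $\ul w$, then their retracts
\begin{equation}\label{eq-epi}
Y\otimes\ul2\to Y,\qquad\ul2\otimes Y\to Y
\end{equation}
are split epimorphisms too. If moreover $w\leq n$ and $w\equiv n\pmod2$, then $Y$ is a summand of $\ul n$, and so $\tl(n,Y)$ is a finitely generated projective $\tl_n$-module.

\begin{lemma}\label{lem-Y}
Let $c$ be a sequence of $2$s and $3$s. Suppose that $c$ contains a $3$ or that $a$ is a unit. Then $\ul{w(c)}$ has a summand $Y(c)$, of class $g_c$, such that $M_h(c)=\tl(h,Y(c))$ for all $h\geq0$. Its formation commutes with change of ground ring.
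\end{lemma}

\begin{proof}
Begin with $Y(3)=\ul1$, or with $\ul0$ and the empty sequence if $a$ is a unit, and add entries one at a time at either end. By bending, tensoring with $\ul1$ preserves the property of representing the common kernel of a family of morphisms. So to add a $3$ we tensor with $\ul1$, and to add a $2$ we take the kernel of the appropriate split epimorphism~\eqref{eq-epi}. These operations multiply the class by $X$ and $X^2-1$ respectively, and commute with change of ring.
\end{proof}

\begin{cor}\label{cor-rank}
For every sequence $c$ of $2$s and $3$s, $M_n(c)$ is a finitely generated projective $R$-module of rank $\rho(X^ng_c)$, and its formation commutes with change of ground ring.
\end{cor}

\begin{proof}
Bending identifies $M_n(c)$ with $M_{n-1}(3,c)=\tl(n-1,Y(3,c))$.
\end{proof}

Over a field we use the following known description of $\K$, which comes from identifying it with the category of tilting modules for quantum $\mathrm{SL}_2$. See~\cite[Sections 2 and 3]{STWZ}.

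\begin{thm}\label{thm-K}
Let $R$ be a field. Then $\K$ is a Krull-Schmidt category with indecomposable objects $\sT_0,\sT_1,\dots$. The object $\ul m$ is the sum of $\sT_m$ and copies of the $\sT_j$ with $j<m$. The split Grothendieck ring is $\Z[X]$, and $[\sT_m]=\tau_m$.
\end{thm}

The indecomposable projective $\tl_n$-modules are then $P(n,m)=\tl(n,\sT_m)$, for those $\sT_m$ that are summands of $\ul n$. When $a=0$ this excludes $\sT_0=\ul0$, since every composite $\ul0\to\ul n\to\ul0$ vanishes. For $m<n$ an idempotent with image $\sT_m$ factors through $\ul m$ and so kills $\triv$. Hence the projective cover of $\triv$ is $P(n,n)$.

\section{Compositions and the top differential}\label{sec-A}

The top two terms of $W(n)$ are both $\tl_n$. By the definition of the differentials in~\cite[Section 4]{BHComb},
\[
\F_n=\{x\in\tl_n:x\J_n=0\},\qquad\J_n=\sum_{j=0}^{n-1}s_j\cdots s_2s_1,\qquad s_i=vU_i-1.
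\]
Here $\J_n$ is the \emph{Jacobsthal element}. We have taken the constants of~\cite{BHComb} to be $(\lambda,\mu)=(-1,v)$. The other permitted choice gives the same element with $v$ replaced by $v^{-1}$, so nothing is lost.

The module $\tl_n\otimes_{\tl_h}\triv$ has a diagram basis indexed by the Dyck paths of length $2n$ that begin with at least $h$ up steps~\cite[Sections 3 and 6]{BHComb}. So the exact sequence
\[
0\to\F_n\to W(n)_{n-1}\to\cdots\to W(n)_{-1}\to0
\]
splits over $R$. It follows that $\F_n$ is a finitely generated projective $R$-module of rank $\rho(X^nf_n)=F_n$, and that its formation commutes with change of ground ring.

\begin{lemma}\label{lem-gamma}
We have $\J_2=v\varepsilon\eta$, and the element $\gamma=\id\otimes\eta-v\,\eta\otimes\id$ of $\tl(1,3)$ satisfies $\gamma\J_3=0$.
\end{lemma}

\begin{proof}
The first claim is immediate. Put $e_1=\eta\otimes\id$ and $e_2=\id\otimes\eta$. Then
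\[
e_1s_1=v^2e_1,\quad e_1s_2=ve_2-e_1,\quad e_2s_1=ve_1-e_2,\quad e_2s_2=v^2e_2.
\]
Since $\J_3=1+s_1+s_2s_1$, we get $e_1\J_3=v(ae_1-e_2)$ and $e_2\J_3=v^2(ae_1-e_2)$.
\end{proof}

Put $\gamma_2=\id\in\tl(2,2)$ and $\gamma_3=\gamma$. For a composition $c=(c_1,\dots,c_r)$ of $n$ into $2$s and $3$s, let $\gamma_c=\gamma_{c_1}\otimes\cdots\otimes\gamma_{c_r}\in\tl(w(c),n)$. Define a map of left $\tl_n$-modules
\begin{equation}\label{eq-Phi}
\Phi\colon\bigoplus_cM_n(c)\longrightarrow\tl_n,\qquad(x_c)\longmapsto\sum_cx_c\gamma_c.
\end{equation}

\begin{lemma}
The image of $\Phi$ lies in $\F_n$.
\end{lemma}

\begin{proof}
Separating the terms with $j<h$ from the rest gives the Leibniz rule
\[
\J_{h+h'}=\J_h\otimes\id+(\id\otimes\J_{h'})\,s_h\cdots s_1.
\]
By induction, $\J_n$ lies in the right ideal generated by the elements $\id\otimes\J_{c_i}\otimes\id$, one for each part of $c$. Each of them kills $x_c\gamma_c$. If $c_i=3$ this is because $\gamma\J_3=0$. If $c_i=2$ it is because $\J_2=v\varepsilon\eta$ and $x_c\in M_n(c)$.
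\end{proof}

\begin{lemma}\label{lem-inj}
If $R$ is a field, then $\Phi$ is injective.
\end{lemma}

\begin{proof}
Let $V$ have basis $u,d$, so that $V^{\otimes h}$ has a basis of words. Order the words of each length lexicographically with $u>d$, and call the largest word in a tensor its \emph{leading word}. The assignments
\[
\eta\colon1\mapsto ud+v\,du,\qquad\varepsilon\colon ud\mapsto v^{-1},\quad du\mapsto1,\quad uu,dd\mapsto0
\]
satisfy~\eqref{eq-zigzag}, and so define a monoidal functor $\ul h\mapsto V^{\otimes h}$. This functor is faithful. Indeed, by bending it is enough to check this on $\tl(0,h)$, and there the leading word of the image of a diagram is its Dyck word.

Let $V_2\subseteq V^{\otimes2}$ be the kernel of $\varepsilon$, and let $V_3\subseteq V^{\otimes3}$ be the image of $\gamma$. They have bases
\[
uu,\quad v\,ud-du,\quad dd\qquad\text{and}\qquad uud-v^2duu,\quad-v\,udd+(1-v^2)dud+v\,ddu.
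\]
In particular $\gamma$, and hence each $\gamma_c$, acts injectively. The five leading words are
\[
uu,\quad ud,\quad dd,\quad uud,\quad udd.
\]
We claim that a word has at most one factorisation into these. Otherwise, after cancelling common initial factors, one factorisation begins with a word of length $2$ and another with a word of length $3$. This gives an equation $\omega=d\omega'$, where $\omega$ and $\omega'$ are both products of the five words. But the initial run of $d$s in any such product has even length, a contradiction.

So all products of the five basis vectors have different leading words. Hence the sum of the subspaces $V_c=V_{c_1}\otimes\cdots\otimes V_{c_r}$ of $V^{\otimes n}$ is direct. If $x_c\in M_n(c)$, then the image of $x_c\colon V^{\otimes n}\to V^{\otimes w(c)}$ lies in the tensor product with a factor $V_2$ for each pair and a factor $V$ for each single dot. Thus $x_c\gamma_c$ has image in $V_c$. If $\sum_cx_c\gamma_c=0$, it follows that each $x_c\gamma_c$ acts as zero, so each $x_c$ acts as zero, and so $x_c=0$.
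\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
By Corollary~\ref{cor-rank} and Proposition~\ref{prop-f}, the map $\Phi\colon\bigoplus_cM_n(c)\to\F_n$ is a map between finitely generated projective $R$-modules of the same rank $\rho(X^nf_n)$, and it commutes with change of ring. By Lemma~\ref{lem-inj} it is an isomorphism modulo every maximal ideal. Hence it is an isomorphism.
\end{proof}

\section{Projective resolutions}\label{sec-proj}

Let $c$ be a composition of $n$ into $2$s and $3$s. Then $1\leq w(c)\leq n$ and $w(c)\equiv n\pmod 2$. So Lemma~\ref{lem-Y} shows that $M_n(c)$ is projective, except possibly when $n=2k$, $c=(2^k)=(2,\dots,2)$ and $a$ is not a unit. The next lemma deals with that summand.

\begin{lemma}\label{lem-res}
Let $n=2k$ and $Y_i=Y(2^i,3,3)$. There is an exact sequence
\[
0\to M_n(2^k)\to\tl(n,Y_{k-1})\to\cdots\to\tl(n,Y_0)\to\tl(n,0)\to0
\]
in which the modules $\tl(n,Y_i)$ are projective.
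\end{lemma}

\begin{proof}
The object $Y_i$ is a summand of $\ul{2i+2}$, which gives projectivity for $i<k$. Closing the last two dots defines a map $M_n(2^i,3,3)\to M_n(2^i)$ with kernel $M_n(2^{i+1})$. After bending, this map is obtained by applying $\tl(n-1,-)$ to the split epimorphism $Y(3,2^i)\otimes\ul2\to Y(3,2^i)$, so it is surjective. Now splice these short exact sequences.
\end{proof}

We combine this with Sroka's cellular Davis complex~\cite[Theorem D and Section 3.2]{Sroka}. For odd $n$ this is a resolution of $\triv$ of length $(n-1)/2$ by finitely generated projectives. For $n=2k$ it is an exact sequence
\begin{equation}\label{eq-sroka}
0\to\tl(n,0)\to D_{k-1}\to\cdots\to D_0\to\triv\to0
\end{equation}
in which the $D_i$ are finitely generated and projective. (Sroka's top term is the left ideal generated by $U_1U_3\cdots U_{n-1}$, which is isomorphic to $\tl(n,0)$.)

\begin{proof}[Proof of Theorem~\ref{thm-B}, except for ``only if'' in (2), and of Theorem~\ref{thm-C}(1)]
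Suppose that $n$ is odd or $a$ is a unit. By Theorem~\ref{thm-A} we have $\F_n\cong\tl(n,Y)$ with $Y=\bigoplus_cY(c)$, and this module is projective. The class of $Y$ is $f_n=\sum_m\sigma(n,m)\chi_m$. Over a field, Theorem~\ref{thm-K} and~\eqref{eq-pi} therefore give $Y\cong\bigoplus_m\sT_m^{\oplus\pi(n,m)}$, proving Theorem~\ref{thm-C}(1).

Over any ring, the filtration of $\tl(n,w)$ by the number of through strands is natural in $\ul w$. Its quotients are $S(n,m)\otimes_RL_m(\ul w)$, where $L_m(\ul w)$ is the quotient of $\tl(m,w)$ by the diagrams with fewer than $m$ through strands. This quotient is free, of rank the coefficient of $\chi_m$ in $X^w$. Extending these functors additively to $\K$ and evaluating at $Y$ proves Theorem~\ref{thm-B}(3).

For Theorem~\ref{thm-B}(1) with $n$ odd, add the projective module $\F_n$ to the term of degree $n-1$ in Sroka's resolution. For $n=2k$, splice~\eqref{eq-sroka} with Lemma~\ref{lem-res}, and add the projective modules $M_n(c)$ with $c\neq(2^k)$ to the term of degree $n-1$.
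\end{proof}

\section{Background on tilting modules}\label{sec-tilt}

From now on $R$ is a field of characteristic $p\geq0$. Let $G$ be the algebraic group $\mathrm{SL}_2$ over $R$, with natural module $E$. Its Weyl, dual Weyl, simple and indecomposable tilting modules of highest weight $m$ are denoted $\Delta(m)$, $\nabla(m)$, $L(m)$ and $T(m)$. We use the following standard facts; see~\cite[Part II, Chapters 3, 4, 11 and E]{Jantzen} and~\cite{Donkin,Ringel}.

\smallskip
\noindent(T1) Writing $X=\ch E$, both $\Delta(m)$ and $\nabla(m)$ have character $\chi_m$, so their weight spaces have dimension at most one. There are maps $\Delta(m)\hookrightarrow T(m)\twoheadrightarrow\nabla(m)$ whose composite has image $L(m)$. Tilting modules are self-dual, are determined by their characters, and are closed under tensor products and summands. They satisfy $\dim\Hom_G(U,U')=\rho(\ch U\ch U')$. The character of $T(m)$ is the polynomial $\tau_m$ formed with $\ell=p$, or $\chi_m$ if $p=0$. If $U$ is tilting with weights at most $m$, then a map $T(m)^{\oplus r}\to U$ that is injective in weight $m$ is split injective.

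\smallskip
\noindent(T2) Let $U^{<j}$ denote the largest submodule of $U$ whose weights are all less than $j$. If $U$ has a good filtration, then so do $U^{<j}$ and $U/U^{<j}$, and $U^{<j}$ is a quotient of a tilting module with weights less than $j$. If $T$ is a tilting module whose indecomposable summands are $T(0),\dots,T(j-1)$, then the functor $\Hom_G(T,-)$ to $\End_G(T)$-modules is fully faithful on modules with a good filtration and weights less than $j$.

\smallskip
\noindent(T3) The bounded homotopy category of tilting modules is equivalent to the bounded derived category of finite-dimensional $G$-modules. Call a complex \emph{minimal} if no component of its differential between indecomposable summands is an isomorphism. Then $\Delta(w)$ is represented by a unique minimal bounded complex $\cC(w)$ of tilting modules. All weights of $\cC(w)$ have the parity of $w$.

\smallskip
\noindent(T4) Let $p>0$. Write $G_1$ for the Frobenius kernel and $U^{[1]}$ for the Frobenius twist, and put $Q_b=T(p-1+b)$. For $0\leq b<p$ and $h\geq1$,
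\[
T(ph+b-1)\cong Q_b\otimes T(h-1)^{[1]},\qquad\Delta(ph-1)\cong Q_0\otimes\Delta(h-1)^{[1]}.
\]
Over $G_1$, the module $Q_b$ is the projective cover and injective hull of $L(p-1-b)$. For $0<b<p$ its composition factors over $G$ are $L(p-1-b)$, twice, and $L(b-1)\otimes E^{[1]}$. Comparing characters gives
\begin{equation}\label{eq-fusion}
E\otimes Q_0\cong Q_1,\quad E\otimes Q_1\cong Q_2\oplus Q_0^{\oplus2},\quad E\otimes Q_b\cong Q_{b+1}\oplus Q_{b-1}\ \ (1<b<p).
\end{equation}
The $G_1$-socle of $T(ph+b-1)$ is $L(p-1-b)\otimes T(h-1)^{[1]}$. By induction, every $T(m)$ has simple socle, and hence also simple head.

\smallskip
We will need the terms of $\cC(w)$. If $p=0$ then $\cC(w)$ is just $T(w)$. For $p>0$, the recursion in the next proof is a Ringel dual counterpart of Parker's recursions for extensions between Weyl modules and simple modules~\cite{Parker}; compare~\cite{EH}. We give a direct argument.

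\begin{lemma}\label{lem-C}
Let $p>0$ and let $j=\sum_ij_ip^i\geq1$. Then
\[
\sum_{w,d}\,[\cC(w)^d:T(j-1)]\,s^{w+1}y^d=\prod_{i\,:\,j_i\neq0}\frac{s^{j_ip^i}+y\,s^{(2p-j_i)p^i}}{1-y^2s^{2p^{i+1}}},
\]
where the brackets denote multiplicity as a summand. In particular $\cC(w)^0=T(w)$.
\end{lemma}

\begin{proof}
By (T4) we have $\cC(ph-1)=Q_0\otimes\cC(h-1)^{[1]}$. Now let $w+1=ph+b$ with $0<b<p$ and $h\geq0$. Put $b_i=b$ for even $i$, and $b_i=p-b$ for odd $i$. Define complexes of tilting modules
\[
A_i=Q_{b_i}\otimes\cC(h-1-i)^{[1]}\quad(0\leq i<h),\qquad A_h=T(b_h-1).
\]
We claim that $\cC(w)^d\cong\bigoplus_iA_i^{d-i}$. This is clear for $h=0$, so let $h\geq 1$.

The module $Q_b\otimes\Delta(h-1)^{[1]}$ is a summand of $E^{\otimes b}\otimes\Delta(ph-1)$, so it has a Weyl filtration. By its character, it is an extension with submodule $\Delta(ph+b-1)$ and quotient $\Delta(ph-b-1)$. Splicing such extensions gives an exact sequence
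\[
0\to\Delta(w)\to H^0(A_0)\to H^0(A_1)\to\cdots\to H^0(A_h)\to0.
\]
By (T3) its maps lift to chain maps $\alpha_i\colon A_i\to A_{i+1}$.

For $0<b',b''<p$, consider $\Hom_{G_1}(Q_{b'},Q_{b''})$ as a module for $G/G_1\cong G$, and split it according to the parity of its weights. By (T4), the even part vanishes unless $b'=b''$, when it is $\End_G(Q_{b'})=R[\theta]/(\theta^2)$. The odd part vanishes unless $b'+b''=p$, when it is the simple module $E$. Composition with $\theta$ on either side is a nilpotent $G$-endomorphism of the odd part, and is therefore zero. The composite of two odd elements is thus even and killed by $\theta$, so it is a multiple of $\theta$.

For $i+1<h$, parity shows that $\alpha_i$ involves only odd elements. So for $i+2<h$ we have $\alpha_{i+1}\alpha_i=\theta\otimes g^{[1]}$ for a chain map $g\colon\cC(h-1-i)\to\cC(h-3-i)$. This $g$ is null-homotopic, because $\Hom_G(\Delta(m),\Delta(m-2))=0$. Hence $\alpha_{i+1}\alpha_i=d\beta_i+\beta_id$, where $\beta_i$ has the form $\theta\otimes(-)^{[1]}$. For $i+2=h$ the three complexes involved lie in degree zero, so $\alpha_{i+1}\alpha_i=0$ and we take $\beta_i=0$. Every composite of a $\beta$ with an $\alpha$ or another $\beta$ vanishes. (For $\alpha_{h-1}$, use that its target is simple and that $\theta$ has image in the radical.) It follows that
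\[
\sum_i\big((-1)^id_{A_i}+\alpha_i-(-1)^i\beta_i\big)
\]
is a differential on $\bigoplus_iA_i[-i]$. Filtering by $i$ shows that the cohomology is $\Delta(w)$ in degree $0$. This complex is minimal: the $A_i$ are minimal, the complexes $A_i$ and $A_{i+1}$ have no indecomposable summand in common by parity, and the components of $\beta_i$ are not injective. This proves the claim.

Write $\Gamma_j(s,y)$ for the left side of the formula, and put $\Gamma_0=1$. By (T4), what we have proved says that $\Gamma_{pj}(s,y)=\Gamma_j(s^p,y)$ and that, for $0<b<p$,
\[
\Gamma_{pj+b}(s,y)=\Gamma_j(s^p,y)\sum_{i\geq0}y^is^{pi+b_i}=\Gamma_j(s^p,y)\,\frac{s^b+ys^{2p-b}}{1-y^2s^{2p}}.
\]
The formula follows by induction on the number of digits of $j$.
\end{proof}

\section{Exterior algebras and the parameter zero}\label{sec-zero}

For the rest of the paper $a=0$ and $n=2k$. Let $\Lambda=R\oplus E\oplus Rt$ be the exterior algebra on $E$, graded with $E$ in degree $1$. By a \emph{$\Lambda$-module} we mean a finite-dimensional $G$-module with a $G$-equivariant action of $\Lambda$, and $\Hom_\Lambda$ denotes maps that respect both actions. We call the modules $\Lambda\otimes U$ \emph{free}. They satisfy $\Hom_\Lambda(\Lambda\otimes U,-)=\Hom_G(U,-)$. Since also $\Lambda\otimes U\cong\Hom_R(\Lambda,U)$, they are both projective and injective relative to $G$-split exact sequences. The module $\Lambda\otimes T(j)$ is indecomposable, as its endomorphism ring is non-negatively graded and is local in degree zero.

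\subsection{Diagrams as integral kernels}

Let $O_j$ be the exterior algebra on variables $x_1,y_1,\dots,x_j,y_j$, where each pair $x_i,y_i$ spans a copy of $E$. The odd derivations $\sum_i\partial/\partial x_i$ and $\sum_i\partial/\partial y_i$ span a copy of $E^*\cong E$, and make $O_j$ a $\Lambda$-module. Changing variables to $x_1$, $y_1$ and the differences $x_i-x_1$, $y_i-y_1$ shows that $O_j\cong\Lambda\otimes O_{j-1}$ is free for $j\geq1$. As a $G$-module, $O_{j-1}\cong(R\oplus E\oplus R)^{\otimes(j-1)}$ is tilting, with indecomposable summands $T(0),\dots,T(j-1)$.

\begin{prop}\label{prop-Psi}
There is a linear functor $\Psi$ from the even part of the Temperley-Lieb category to $\Lambda$-modules, with $\Psi(\ul{2j})=O_j$, such that $\tl(2i,2j)\to\Hom_\Lambda(O_i,O_j)$ is bijective for $i\geq1$ and $j\geq0$. It sends $\sT_{2j}$ to $\Lambda\otimes T(j-1)$ for $j\geq1$.
\end{prop}

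\begin{proof}
Let $\int_r$ be the operator that takes the coefficient of $x_ry_r$, and let $\delta_{rs}=(x_r-x_s)(y_r-y_s)$. Both $\int_r$ and multiplication by the central element $\delta_{rs}$ are maps of $\Lambda$-modules. The product $\delta_{rs}f$ is unchanged if we substitute $x_s,y_s$ for $x_r,y_r$ in $f$, and $\int_r\delta_{rs}f$ is the result of that substitution in $f$. So for a non-empty set $B$ of indices, $\delta_B=\prod_{r\in B\setminus\{s\}}\delta_{rs}$ does not depend on the choice of $s\in B$. The following rules are immediate.
\begin{enumerate}
\item If $r\neq s$ lie in $B$, then $\delta_B\delta_{rs}=0$. If $r\in B$ and $s\in B'$ with $B$ and $B'$ disjoint, then $\delta_B\delta_{B'}\delta_{rs}=\delta_{B\cup B'}$.
\item If $r\in B$, then $\int_r\delta_B=\delta_{B\setminus\{r\}}$, unless $B=\{r\}$, when it is $0$.
\end{enumerate}

On each side of a diagram $D\in\tl(2i,2j)$, mark the intervals between dots $2r-1$ and $2r$. The regions of $D$ partition the $i+j$ marked intervals, and this is the usual bijection between diagrams and noncrossing partitions. Give each marked interval a pair of variables, and let $\delta_D$ be the product of the $\delta_B$ over the blocks of the partition. Define $\Psi(D)\colon O_i\to O_j$ by multiplying by $\delta_D$ and then applying $\int_r$ for every interval $r$ on the left.

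Identity diagrams go to identity maps. Every even diagram is a product of diagrams of three kinds: the $U_{2r}$, the diagrams that close dots $2r-1$ and $2r$, and the diagrams that insert an arc as new dots $2r-1$ and $2r$. Right multiplication by the first merges the blocks of intervals $r$ and $r+1$, and creates a loop if they were already equal. The second deletes interval $r$, and creates a loop if it formed a singleton. The third inserts a singleton. Since loops are zero, rules (1) and (2) show that the effects on $\delta_D$ are multiplication by $\delta_{r,r+1}$, application of $\int_r$, and adjoining a new pair of variables. These operations involve only the right-hand variables, so $\Psi$ is a functor.

Number all $i+j$ intervals in cyclic order, and give $x_r$ height $r$ and $y_r$ height $-r$. The monomials of $\delta_B$ are those that omit one $x$ and one $y$ from the variables of $B$, and they have coefficients $\pm1$. So $\delta_D$ has a unique highest monomial, which omits $x_{\min B}$ and $y_{\max B}$ for each block $B$. A noncrossing partition is determined by its sets of block minima and block maxima, so the $\delta_D$ are linearly independent. The pairing on $O_i$ given by integrating a product is perfect, so the $\Psi(D)$ are linearly independent too. Finally, with $h=i+j-1$, the space $\Hom_\Lambda(O_i,O_j)=\Hom_G(O_{i-1},O_j)$ has dimension
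\[
\rho\big((X+2)^h\big)=\binom{2h}h-\binom{2h}{h+2}=\frac1{h+2}\binom{2h+2}{h+1}=\dim\tl(2i,2j).
\]

For the last claim, $\sT_{2j}$ is the only indecomposable summand of $\ul{2j}$ that does not occur in $\ul{2i}$ for $1\leq i<j$, and $\Lambda\otimes T(j-1)$ has the corresponding property.
\end{proof}

Write $T$ for the $G$-module $O_{k-1}$. Every $\Lambda$-module $U$ now gives a left $\tl_n$-module $\Hom_\Lambda(O_k,U)=\Hom_G(T,U)$, and
\begin{equation}\label{eq-dict}
\tl(n,0)\cong\Hom_G(T,R),\qquad P(n,2j)\cong\Hom_G(T,\Lambda\otimes T(j-1))\quad(1\leq j\leq k).
\end{equation}

\subsection{The minimal resolution}

The normalised bar resolution of the $\Lambda$-module $R$ has terms $\Lambda\otimes(E\oplus Rt)^{\otimes i}$. It is graded and $G$-split. Removing contractible summands leaves a graded, $G$-split, minimal resolution
\[
\cdots\to P_1\to P_0\to R\to0,\qquad P_i=\Lambda\otimes B_i.
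\]
The part $B_{i,w}$ of $B_i$ of degree $w$ vanishes unless $i\leq w\leq2i$, and is a summand of a sum of copies of $E^{\otimes(2i-w)}$. The complex $B_\bullet=R\otimes_\Lambda P_\bullet$ is a minimal complex of tilting modules. Its homology is $\mathrm{Tor}^\Lambda(R,R)$, which by Koszul duality consists of one copy of $\Delta(w)=(\mathrm{Sym}^wE^*)^*$ in each bidegree $(w,w)$. So (T3) gives isomorphisms
\begin{equation}\label{eq-B}
B_{i,w}\cong\cC(w)^{w-i}
\end{equation}
compatible with the differentials. Setting $s=z$ and $y=z^{-1}$ in Lemma~\ref{lem-C}, we get
\begin{equation}\label{eq-betti}
\sum_i[B_i:T(j-1)]\,z^i=z^{j-1}\prod_{i\,:\,j_i\neq0}\frac{1+z^{2(p-j_i)p^i-1}}{1-z^{2p^{i+1}-2}},
\end{equation}
where again the product is omitted if $p=0$.

Let $N$ be the image of $P_k\to P_{k-1}$, and let $N_s$ be its part of degree $k+s$, so that $N=\bigoplus_{s\geq0}N_s$. As $N$ is a $G$-summand of $P_{k-1}$, each $N_s$ is tilting, and its weights are at most $k-s$ and congruent to $k-s$ modulo $2$. We will use the subspaces
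\begin{gather*}
I_1=EN_0\subseteq N_1,\qquad I_2=tN_0\subseteq N_2,\qquad S_s=\{u\in N_s:Eu=0\},\\
H=\text{the weight space of $N_1$ of weight $k-1$}.
\end{gather*}

\begin{lemma}\label{lem-N}
\begin{enumerate}
\item $N$ is indecomposable and not free.
\item $N_0\cong T(k)$, $I_1\cong(E\otimes T(k))/\Delta(k+1)$ and $I_2\cong T(k)/\Delta(k)$. Also $H\subseteq I_1$.
\item $S_0=0$, $S_1\cong\Delta(k-1)$ and $S_2=I_2$. The module $S_1$ is generated by a vector of $H$, and so lies in $I_1$.
\item The action defines a surjection $I_1\to\Hom_R(E,I_2)$, and $I_1=\{u\in N_1:Eu\subseteq I_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By relative injectivity and projectivity, an endomorphism $\varphi$ of $N$ extends to a chain endomorphism $f$ of $P_\bullet\to R$. If $f$ acts on $R$ by the scalar $c$, then $f-c$ is null-homotopic. By minimality its components are nilpotent, so $\varphi-c$ is nilpotent. Thus $\End_\Lambda(N)$ is local. If $N$ were free, then $P_k\to N$ and $N\to P_{k-1}$ would both split, contradicting minimality.

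(2) and (3) We use~\eqref{eq-B} throughout. Since $N$ is the cokernel of $P_{k+1}\to P_k$, we have $N_0=\cC(k)^0=T(k)$, and there is an exact sequence
\[
0\to\cC(k+1)^0\to(E\otimes T(k))\oplus\cC(k+1)^1\to N_1\to0.
\]
The second component of the first map is the differential of $\cC(k+1)$. So the kernel of $E\otimes T(k)\to N_1$ is $\Delta(k+1)$, and $N_1/I_1$ embeds in $\cC(k+1)^2=B_{k-1,k+1}$. The latter has weights at most $k-3$, so $H\subseteq I_1$.

The elements of $P_{k-1}$ killed by $E$ form $t\otimes B_{k-1}$. Hence $S_s$ is $t$ times the module of cycles in $B_{k-1,k+s-2}$. For $s=0$ this is zero, and for $s=1$ it is $\Delta(k-1)$. For $s=2$ it is $t$ times the image of $\cC(k)^0\to\cC(k)^1$, which is $tN_0\cong T(k)/\Delta(k)$.

(4) The surjectivity holds because the product $E\otimes E\to Rt$ is a perfect pairing. The second statement follows, since $S_1\subseteq I_1$.
\end{proof}

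\begin{prop}\label{prop-Omega}
$\Omega^n(\triv)\cong\Omega^k(\tl(n,0))\cong\Hom_G(T,N)$. This module is non-zero and has no non-zero projective summand.
\end{prop}

\begin{proof}
The module $\tl(n,0)=\Hom_G(T,R)$ is indecomposable, even over the subalgebra $\End_G(T)$. It is not projective, because it is killed by $t$ while no $P(n,2j)$ is. So~\eqref{eq-sroka} gives $\tl(n,0)\cong\Omega^k(\triv)$. The complex $\Hom_G(T,P_\bullet)$ is a resolution of $\tl(n,0)$, since $P_\bullet$ is $G$-split. For $i<k$ the weights of $B_i$ are less than $k$, so the terms in these degrees are projective by~\eqref{eq-dict}. Minimality of $P_\bullet$ shows that the image of the differential in each of these terms lies in its radical. They therefore begin the minimal projective resolution, which gives the second isomorphism. The module is non-zero because $N_1\neq0$.

Suppose that it has a summand $\Hom_G(T,\Lambda\otimes U)$, where $U=T(j)$ and $j<k$. The inclusion is induced by a map $f\colon\Lambda\otimes U\to N$. The restriction of a retraction to $\Hom_G(T,N_{\geq2})$ is induced by a $G$-map $N_{\geq2}\to\Lambda\otimes U$, by (T2). Taking the coefficient of $t$ and extending by zero gives a $G$-map $g\colon N\to U$ with $g(f(t\otimes u))=u$. The adjoint of $g$ is a $\Lambda$-map $N\to\Hom_R(\Lambda,U)$. Its composite with $f$ is injective on $t\otimes U$, hence injective, and hence bijective. So $N$ has a free summand, contrary to Lemma~\ref{lem-N}(1).
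\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}(2), and the end of the proof of Theorem~\ref{thm-B}]
Compare the sequence of Lemma~\ref{lem-res} with the minimal resolution of $\tl(n,0)$. This gives $M_n(2^k)\cong\Omega^n(\triv)\oplus P'$ with $P'$ projective. Denote the class of $P(n,2j)$ by $\tau_{2j}$. By Schanuel's lemma, the class of $P'$ is
\[
\sum_{i=0}^{k-1}(-1)^{k-1-i}\Big(X^2(X^2-1)^i-\sum_{j=1}^k[B_i:T(j-1)]\,\tau_{2j}\Big).
\]
The first part telescopes, and the second is given by~\eqref{eq-betti} and~\eqref{eq-nu}. The result is
\[
(X^2-1)^k-(-1)^k\tau_0-\sum_{j=1}^k\nu(k,j)\tau_{2j}.
\]
The other summands in Theorem~\ref{thm-A} are projective, with total class $f_n-(X^2-1)^k$. Adding the two classes and taking the coefficient of $\tau_{2j}$ proves Theorem~\ref{thm-C}(2).

In particular $\F_n$ is not projective here. Over a general ring, if $n$ is even and $a$ is not a unit, then reduction modulo a maximal ideal containing $a$ shows that $\F_n$ is not projective.
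\end{proof}

\section{The non-projective summands}\label{sec-D}

Although $N$ is indecomposable, $\Hom_G(T,N)$ need not be, because $T$ does not detect the weight $k$. We first describe exactly what information is lost.

The algebra $\Hom_G(T,\Lambda\otimes T)$ and its module $\Hom_G(T,N)$ are graded. A finite-dimensional graded module over a finite-dimensional graded algebra is indecomposable if it is so as a graded module~\cite{GG}. It is therefore enough to study endomorphisms of degree zero. Put
\[
K=N_0^{<k}=\ker\big(T(k)\to\nabla(k)\big),\qquad N'=K\oplus N_1\oplus N_2\oplus\cdots,
\]
so that $\Hom_G(T,N)=\Hom_G(T,N')$. For a graded $G$-endomorphism $\varphi$ of $N'$, define
\[
\kappa\colon E\otimes N'\to N',\qquad\kappa(e\otimes u)=\varphi(eu)-e\varphi(u).
\]
Call $\varphi$ \emph{admissible} if it commutes with $t$, and $\kappa$ vanishes on $E\otimes K$, on $(E\otimes N_1)^{<k}$ and on $E\otimes N_{\geq2}$.

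\begin{lemma}\label{lem-adm}
The degree zero endomorphisms of the $\tl_n$-module $\Hom_G(T,N)$ correspond bijectively, as an algebra, to the admissible endomorphisms of $N'$. If $\varphi$ is admissible, then $\kappa$ takes values in $I_2$ and vanishes on $E\otimes N_1^{<k-1}$, and $\varphi$ preserves $H$, $I_1$ and $I_2$.
\end{lemma}

\begin{proof}
By (T2), the degree zero endomorphisms over $\End_G(T)$ are given by the graded $G$-endomorphisms $\varphi$ of $N'$. Since $N'$ is spanned by images of $T$, commuting with the degree two part of the algebra means commuting with $t$. Commuting with the degree one part means that $\kappa$ kills every composite
\[
T\to E\otimes T\xrightarrow{\id\otimes f}E\otimes N'_s.
\]
If $s\neq1$, then $N'_s$ is a quotient of a tilting module $U$ with weights at most $k-2$, and $E\otimes U$ is a sum of summands of $T$. So the images of these composites span $E\otimes N'_s$. If $s=1$, then $N_1$ is a sum of summands of $T$, and by (T2) the images span $(E\otimes N_1)^{<k}$. This proves the first statement.

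For $u\in N_1$ and $e,e'\in E$ we have $e'\kappa(e\otimes u)=\varphi(e'eu)-e'e\varphi(u)=0$. So $\kappa$ takes values in $S_2=I_2$. It vanishes on $E\otimes N_1^{<k-1}$, whose weights are less than $k$. Clearly $\varphi$ preserves $H$ and $S_2$. If $u\in I_1$ then $e\varphi(u)=\varphi(eu)-\kappa(e\otimes u)\in I_2$ for all $e$, so $\varphi(u)\in I_1$ by Lemma~\ref{lem-N}(4).
\end{proof}

Since $T(k)$ has simple socle and simple head, each of $K$ and $I_2$ is zero or indecomposable. An admissible idempotent therefore acts on each of them as $0$ or as $1$.

\begin{lemma}\label{lem-key}
An admissible idempotent that kills $H$ and $I_2$ is zero. Consequently $\Omega^n(\triv)$ has at most $\dim H+1$ indecomposable summands.
\end{lemma}

\begin{proof}
The equation $\varphi^2=\varphi$ gives $\kappa=\varphi\circ\kappa+\kappa\circ(\id\otimes\varphi)$. The first term vanishes because $\varphi(I_2)=0$. The second vanishes because $\varphi(H)=0$ implies $\varphi(N_1)\subseteq N_1^{<k-1}$. So $\kappa=0$.

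Now $E\varphi(I_1)=\varphi(I_2)=0$, so $\varphi(I_1)\subseteq S_1$. But $\varphi$ kills $S_1$, which is generated by a vector of $H$. Hence $\varphi(I_1)=\varphi^2(I_1)=0$. It follows that $E\varphi(K)=0$, and so $\varphi(K)\subseteq S_0=0$. It also follows that extending $\varphi$ by zero on $N_0$ gives an idempotent endomorphism of the $\Lambda$-module $N$. This is not the identity, so it is zero by Lemma~\ref{lem-N}(1).

Finally, in a family of orthogonal admissible idempotents, at most $\dim H$ are non-zero on $H$, and at most one is non-zero on $I_2$.
\end{proof}

In the next four lemmas we assume that $k\geq p>0$, and write $k+1=ph+b$ with $0\leq b<p$. By Lemma~\ref{lem-N}(2), $\dim H$ is the dimension of the weight $k-2$ space of $T(k)=Q_b\otimes T(h-1)^{[1]}$. Thus
\[
m:=\dim H=\begin{cases}2&b=1,\\1&b\neq1.\end{cases}
\]

\begin{lemma}\label{lem-b0}
If $b=0$, then $\Omega^n(\triv)$ is indecomposable.
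\end{lemma}

\begin{proof}
Let $\varphi$ be an admissible idempotent. By~\eqref{eq-fusion}, $E\otimes T(k)\cong T(k+1)$, so its quotient $I_1$ is indecomposable. After replacing $\varphi$ by $1-\varphi$ if necessary, we have $\varphi(I_1)=0$, and hence $\varphi(H)=0$. By Lemma~\ref{lem-key} it is enough to show that $\varphi(I_2)=0$.

If not, then $\varphi=1$ on $I_2\neq0$, so $\kappa(e\otimes u)=eu$ for $u\in I_1$. The adjoint $N_1\to\Hom_R(E,I_2)$ of $\kappa$ is then surjective, and it factors through $N_1/N_1^{<k-1}\cong\nabla(k-1)$. So the weight spaces of $E\otimes I_2$ have dimension at most one. But every Weyl factor $\Delta(j)$ of $T(k)$, and so of $I_2$, has $p\mid j+1$. Hence $j\geq1$, and $E\otimes\Delta(j)$ has a two-dimensional weight space. This is a contradiction.
\end{proof}

Suppose next that $b\neq0$, so that $K$ and $I_2$ are non-zero. Then $K\cap\Delta(k)$ contains the socle of $T(k)$ and is killed by $t$. Since $S_0=0$, this gives
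\begin{equation}\label{eq-link}
0\neq E\cdot(K\cap\Delta(k))\subseteq S_1.
\end{equation}
By~\eqref{eq-fusion} we have $E\otimes T(k)\cong(Q_{b+1}\otimes T(h-1)^{[1]})\oplus T(k-1)^{\oplus m}$, and $\Delta(k+1)$ lies in the first summand. So the second summand maps isomorphically onto a submodule $Z\subseteq I_1$. This submodule contains $H$, by dimension, and is a $G$-summand of $N_1$, by (T1).

\begin{lemma}\label{lem-tK}
Let $b\neq0$. Then $tK=0$ if and only if $k+1=p^r+b$ for some $r\geq1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-N}(2), $tK=0$ means that $K\subseteq\Delta(k)$. In that case the weight spaces of $K$ have dimension at most one, so its good filtration has a single factor. Then $T(k)$ has two Weyl factors, and (T1) shows that $k+1=cp^r+b$ with $0<c<p$ and $r\geq1$. For any $k$ of this form we have $\dim K=cp^r-b$. Steinberg's tensor product theorem gives $\dim L(k)=(c+1)b$, so
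\[
\dim(K\cap\Delta(k))=k+1-\dim L(k)=cp^r-cb.
\]
The two dimensions agree exactly when $c=1$.
\end{proof}

\begin{lemma}\label{lem-generic}
If $b\neq0$ and $tK\neq0$, then $\Omega^n(\triv)$ is indecomposable.
\end{lemma}

\begin{proof}
Let $\varphi$ be an admissible idempotent. We may assume that $\varphi(K)=0$. Then $\varphi$ kills $tK\neq0$, and so kills $I_2$. By Lemma~\ref{lem-key} it is enough to show that $\varphi(H)=0$.

Suppose not. Then $\varphi$ is non-zero on the highest weight space of some summand $T(k-1)$ of $Z$. By (T1) the image of this summand is a submodule $Z'\cong T(k-1)$ of $I_1$, on which $\varphi=1$. On the other hand $S_1\cong\Delta(k-1)$ has simple socle, which $\varphi$ kills by~\eqref{eq-link}. So $Z'\cap S_1=0$. Both $Z'$ and $S_1$ meet $H$ non-trivially, so $m=2$ and $b=1$.

For $u\in Z'$ we have $\kappa(e\otimes u)=-eu$. Hence the action map $E\otimes Z'\to I_2$ kills $(E\otimes Z')^{<k}$, and it is non-zero because $Z'\cap S_1=0$. In particular $(Z')^{<k-1}\subseteq Z'\cap S_1=0$, so that $T(k-1)=\nabla(k-1)=\Delta(k-1)$. Now~\eqref{eq-fusion} gives $T(k)\cong E\otimes Z'\cong E\otimes\Delta(k-1)$, and so $I_2\cong\Delta(k-2)$. Therefore
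\[
\Hom_G(T(k),I_2)\cong\Hom_G(\Delta(k-1),E\otimes\Delta(k-2))
\]
is one-dimensional. We have just found a non-zero element of it that kills $T(k)^{<k}=K$. So multiplication by $t$ kills $K$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-special}
If $k+1=p^r+b$ with $r\geq1$ and $b\neq0$, then $\Omega^n(\triv)$ has exactly $m+1$ indecomposable summands. If $b=1$, one of them is $\triv$.
\end{lemma}

\begin{proof}
Put $k'=p^r-1-b$. Then $\ch T(k)=\chi_k+\chi_{k'}$ and $I_2\cong\Delta(k')\subseteq T(k')$. We claim that every $G$-map $E\otimes T(k-1)\to I_2$ kills $(E\otimes T(k-1))^{<k}$. By~\eqref{eq-fusion} the source is the sum of $T(k)$ and, if $b\geq2$, copies of $T(k-2)$. In the latter case all Weyl factors of $T(k-2)$ have highest weight at least $k'+2$, so $\Hom_G(T(k-2),T(k'))=0$. The space $\Hom_G(T(k),T(k'))$ is one-dimensional, so every map $T(k)\to I_2$ is a multiple of multiplication by $t$, which kills $K$ by Lemma~\ref{lem-tK}. This proves the claim.

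Write $Z=Z_1\oplus Z_2$ with $S_1\subseteq Z_1\cong T(k-1)$. Here $Z_2=0$ if $b\neq1$. If $b=1$ then $T(k-1)$ is simple, so we may take $Z_1=S_1$ and $Z_2\cong T(k-1)$. Choose a $G$-complement $Z_3$ to $Z$ in $N_1$, and consider the decomposition
\begin{equation}\label{eq-split}
N'=(K\oplus Z_1)\ \oplus\ Z_2\ \oplus\ (Z_3\oplus N_{\geq2}).
\end{equation}
The third piece is a $\Lambda$-submodule, and is non-zero since it contains $I_2$. The first two pieces are killed by $t$, since $tK=0$ and $Z\subseteq EN_0$. Also $tK=0$ gives $EK\subseteq S_1\subseteq Z_1$. So the only components of the action that fail to respect~\eqref{eq-split} are the maps $E\otimes Z_i\to I_2$ for $i=1,2$. By the claim, the three projections are admissible. This gives $m+1$ non-zero summands of $\Omega^n(\triv)$, and they are indecomposable by Lemma~\ref{lem-key}.

If $b=1$, the summand $\Hom_G(T,Z_2)$ is one-dimensional. It receives a non-zero map from $P(n,n)$, because $\Hom_G(T(k-1),Z_2)\neq0$. Hence it is $\triv$.
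\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-D}]
Suppose that $p=0$ or $k<p$. Then~\eqref{eq-betti} shows that $B_i=T(i)$, with character $\chi_i$, for all $i<k$. Since
\[
(X+2)\chi_i=(\chi_{i+1}+\chi_i)+(\chi_i+\chi_{i-1}),
\]
induction along the resolution gives $\ch N=\chi_k+\chi_{k-1}$. By (T1), both $\Hom_G(T,N)$ and $\Hom_G(T(k-1),N)$ are one-dimensional. So $\Omega^n(\triv)$ is a one-dimensional quotient of $P(n,n)$, and is therefore $\triv$. This proves (1).

Now let $k\geq p>0$. The condition $k+1=p^r+b$ with $0<b<p$ says that $p^r\leq k\leq p^r+p-2$, and $b=1$ corresponds to $k=p^r$. So Lemma~\ref{lem-special} proves (2) and (3). Every remaining $k$ is covered by Lemma~\ref{lem-b0}, or by Lemmas~\ref{lem-tK} and~\ref{lem-generic}, which proves (4).
\end{proof}

\end{document}
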